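\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ubd}{\overline{\dim}_{\mathrm B}\,}
\newcommand{\lbd}{\underline{\dim}_{\mathrm B}\,}
\DeclareMathOperator{\tr}{tr}

\title{Large inhomogeneous self-similar sets\\ without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baker, Fraser and M\'ath\'e proved that the `expected formula' for the box dimension of an inhomogeneous self-similar set can fail when there are overlaps. In their strongest counterexample, the homogeneous attractor and the condensation set are single points of $\R^d$, $d\geq3$, while the inhomogeneous attractor has lower box dimension arbitrarily close to $d-1$. Their argument depends on the spectral gap theorems of Drinfeld, Margulis and Sullivan. We give a short proof of the same theorem, for every $d\geq 3$, using only Schur's lemma and the character formula for $SU(2)$. In the final section we also shorten the proofs for their planar counterexamples.
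\end{abstract}

\section{Inhomogeneous attractors and the expected formula}

Take finitely many contracting similarities $\{S_i\}_{i\in\mathcal I}$ of $\R^d$, called an iterated function system (IFS), and a compact \emph{condensation set} $C$. Following Barnsley and Demko \cite{BD}, one associates with them the unique non-empty compact solution of
\[
F_C=C\cup\bigcup_{i\in\mathcal I}S_i(F_C).
\]
This \emph{inhomogeneous self-similar set} consists of the usual attractor $F_\emptyset$, the set $C$, and the images of $C$ under all finite compositions of the $S_i$. This description suggests the formula
\begin{equation}\label{expected}
\ubd F_C=\max\{\ubd F_\emptyset,\ \ubd C\},
\end{equation}
which was proved under a strong separation condition in \cite{OS} and under the open set condition in \cite{F1}. Baker, Fraser and M\'ath\'e \cite{BFM} showed that it is false in general. They gave planar counterexamples related to Bernoulli convolutions, and proved that for $d\geq3$ the left side can be arbitrarily close to $d-1$ while the right side is $0$. See \cite{F2} for a survey.

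The last result is the one that needed deep tools, and our main purpose is to prove it without them (Section~\ref{large}). The planar counterexamples are treated independently in Section~\ref{planar}. We do not revisit the upper bounds in \cite{BFM}.

\subsection{Box dimensions and notation}

For bounded $E\subset\R^d$, we write $N_\delta(E)$ for the number of cubes of the $\delta$-grid that meet $E$. The box dimensions $\lbd E$ and $\ubd E$ are the lower and upper limits of $\log N_\delta(E)/\log(1/\delta)$ as $\delta\to0$. The symbols $\lesssim$ and $\gtrsim$ denote inequalities up to a positive factor depending only on fixed data, and $\|\cdot\|$ is the Euclidean or operator norm.

If every point of a sphere of radius $R$ in $\R^d$ lies within $\rho$ of $E$, then $N_\delta(E)$ balls of radius $\rho+\delta\sqrt d$ cover the sphere. Comparing areas gives
\begin{equation}\label{sphere}
N_\delta(E)\gtrsim\Big(\frac{R}{\delta+\rho}\Big)^{d-1}.
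\end{equation}

\section{Large attractors from a single point and failure of (\ref{expected})}\label{large}

The following is \cite[Theorem 3.2]{BFM}. By \cite[Section 4]{BFM}, the value $d-1$ is best possible.

\begin{thm}\label{main}
For each $d\geq3$ and $\eps>0$, there is an IFS of similarities of $\R^d$ with $F_\emptyset=\{0\}$ such that
\[
\lbd F_{\{x\}}\geq d-1-\eps\qquad\text{for every }x\neq0.
\]
\end{thm}

We derive it from a statement about approximation by short words. For a set $G$ of matrices, let $G^n$ be the set of products of $n$ elements of $G$, and let $G^n(x)=\{gx:g\in G^n\}$.

\begin{thm}\label{net}
Let $\Gamma$ be $SU(2)$, or $SO(d)$ with $d\geq3$. There are a finite set $G\subset\Gamma$ containing the identity and constants $B,\eta>0$ such that, for all $n\geq0$, every element of $\Gamma$ lies within $Be^{-\eta n}$ of $G^n$.
\end{thm}

The proof is given in Section~\ref{netproof}. The statement itself is a known consequence of a spectral gap; see \cite{HRC} and the discussion in \cite[Section 2.2]{K}. The gaps used in \cite{BFM} come from automorphic forms \cite{D} and property (T) \cite{M,S}.

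The closest earlier argument is the elementary construction of a spectral gap in $SU(2)$ by Gamburd, Jakobson and Sarnak \cite{GJS}. We take from it the idea of inserting an exponential separation of words into the character formula. Their method needs the number of words to be large enough relative to the separation, a restriction which Bourgain and Gamburd \cite{BG} removed using discretised sum-product estimates. Separation alone gives examples of some positive dimension, as in Zhang's recent construction \cite{Z}.

What makes our proof short is that we are free to add generators. Multiplying $m$ blocks of words, with $m$ randomly chosen new letters as separators, raises the normalised size of each Fourier coefficient to the power $m$ on average. So any exponential separation suffices, however weak. This step was suggested by Edgar and Miller's use of generic linear combinations to enlarge sets of positive dimension \cite{EM}. The new letters are not explicit, and no spectral gap is used or obtained.

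\subsection{Proof of Theorem \ref{main}}

The IFS has the same form as in \cite{BFM}. Take $G\subset SO(d)$ from Theorem~\ref{net}, and use the maps $z\mapsto c\,gz$ for $g\in G$, where $c=e^{-\eta\eps/(d-1)}<1$. They all fix the origin, so $F_\emptyset=\{0\}$.

Fix $x\neq0$. Given $\delta\in(0,1)$, put $n=\lceil\eta^{-1}\log(1/\delta)\rceil$, so that $c^n\geq c\,\delta^{\eps/(d-1)}$. The set $c^nG^n(x)\subset F_{\{x\}}$ comes within $B\|x\|\delta$ of every point of the sphere of radius $c^n\|x\|$ about $0$. By \eqref{sphere},
\[
N_\delta(F_{\{x\}})\gtrsim(c^n/\delta)^{d-1}\gtrsim\delta^{-(d-1-\eps)},
\]
as required.\qed

\subsection{Proof of Theorem \ref{net}}\label{netproof}

We first recall the standard facts that we need; see \cite[Chapter II]{BtD}. An element $g\in SU(2)$ has eigenvalues $e^{\pm i\theta}$ with $\theta=\theta(g)\in[0,\pi]$, and $\|g-I\|^2=2-2\cos\theta$. For each $k\geq1$ there is an irreducible representation $\pi_k:SU(2)\to U(k)$ with character
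\[
\chi_k(g)=\tr\pi_k(g)=\sum_{j=0}^{k-1}e^{i(k-1-2j)\theta}=\frac{\sin k\theta}{\sin\theta}.
\]
For a $k\times k$ matrix $X$, put $|X|=(\frac1k\tr X^*X)^{1/2}$. This norm is unchanged by multiplication by unitary matrices on either side, and satisfies $|I|=1$ and $|\tr X|\leq k|X|$. Write $da$ for Haar probability measure on $SU(2)$. The matrix $\int\pi_k(a)^*X^*X\pi_k(a)\,da$ commutes with $\pi_k$, so it is scalar by Schur's lemma. Taking traces shows that it equals $|X|^2I$. Hence
\begin{equation}\label{schur}
\int|X\pi_k(a)Y|^2\,da=|X|^2\,|Y|^2 .
\end{equation}
For a finitely supported probability measure $\mu$ on $SU(2)$, put $\pi_k(\mu)=\int\pi_k\,d\mu$. Then $\pi_k(\mu*\nu)=\pi_k(\mu)\pi_k(\nu)$. Since $\pi_k(\mu)$ is an average of unitary matrices, multiplying by it does not increase $|\cdot|$.

We start from two of the generators used in \cite{LPS}. Let
\[
P=\begin{pmatrix}1+2i&0\\0&1-2i\end{pmatrix},\qquad
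Q=\begin{pmatrix}1&2\\-2&1\end{pmatrix},
\]
so that $p=P/\sqrt5$ and $q=Q/\sqrt5$ lie in $SU(2)$. The next lemma is a form of the classical congruence argument for freeness of rotations.

\begin{lma}\label{sep}
If $u$ and $v$ are given by different words of length $n$ in the letters $p,q$, then $\sin\theta(u^{-1}v)\geq5^{-n}$.
\end{lma}

\begin{proof}
Apply the ring homomorphism $\Z[i]\to\Z/5\Z$ with $i\mapsto2$. Then $P$ and $Q$ become matrices of rank one. Their images are spanned by $(0,1)$ and $(1,3)$, and their kernels by $(1,0)$ and $(1,2)$. These four lines are distinct, so a non-empty product of the reduced matrices has the same image as its leftmost factor. Thus two words of length $n$ in $P,Q$ whose values agree up to sign have the same first letter. Cancelling that letter over $\mathbb C$ and repeating shows that the words coincide.

Therefore $u^{-1}v\neq\pm I$. The entries of $u^{-1}v=u^*v$ lie in $5^{-n}\Z[i]$, and $\cos\theta$ is the real part of a diagonal entry. So $\sin^2\theta=1-\cos^2\theta$ is a positive integer multiple of $25^{-n}$.
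\end{proof}

\begin{proof}[Proof of Theorem \ref{net}]
The first three steps deal with $SU(2)$.

\medskip\noindent
\emph{Step 1: a weak decay estimate.} Let $\mu_n$ be the uniform measure on $\{p,q\}^n$. Then
\[
|\pi_k(\mu_n)|^2=4^{-n}\sum_{u,v\in\{p,q\}^n}\frac{\chi_k(u^{-1}v)}{k}.
\]
The $2^n$ summands with $u=v$ equal $1$. For $k\geq2$, Lemma~\ref{sep} and the character formula show that every other summand is less than $1$ and at most $5^n/k$. Hence
\[
|\pi_k(\mu_n)|<1\qquad\text{and}\qquad|\pi_k(\mu_n)|^2\leq2^{-n}+5^n/k .
\]
Let $D=\{2,4,8,\dots\}$. For $k\geq2$, let $n(k)$ be the least $n\in D$ with $k\leq100^n$, and put $b_k=|\pi_k(\mu_{n(k)})|<1$. If $k>10^4$, minimality gives $k>10^{n(k)}$, and so
\[
b_k^2\leq2\cdot2^{-n(k)}\leq2k^{-1/7}.
\]
Thus $\sum_{k\geq2}k^2b_k^m$ is finite for $m>42$, and tends to $0$ as $m\to\infty$ by dominated convergence. Fix an integer $m$ for which it is at most $1/4$.

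\medskip\noindent
\emph{Step 2: inserting random letters.} For $a_1,\dots,a_m\in SU(2)$, define
\[
\nu_n=(\mu_na_1)*(\mu_na_2)*\dots*(\mu_na_m),
\]
where $\mu_na$ is the right translate of $\mu_n$ by $a$. Applying \eqref{schur} $m$ times gives
\[
\int|\pi_k(\nu_n)|^2\,da_1\cdots da_m=|\pi_k(\mu_n)|^{2m}.
\]
By Cauchy--Schwarz, the mean of $|\pi_k(\nu_{n(k)})|$ is at most $b_k^m$. We can therefore fix $a_1,\dots,a_m$ so that
\[
\sum_{k\geq2}k^2|\pi_k(\nu_{n(k)})|\leq\frac14 .
\]
Let $G=\{I,p,q,a_1,\dots,a_m\}$. For $n\in D$, put $\sigma_n=\nu_2*\nu_4*\nu_8*\dots*\nu_n$. Each $\nu_j$ is supported on $G^{2mj}$, so $\sigma_n$ is supported on $G^{4mn}$. If $2\leq k\leq100^n$, then $\nu_{n(k)}$ is one of the factors of $\sigma_n$, and so $|\pi_k(\sigma_n)|\leq|\pi_k(\nu_{n(k)})|$. Consequently
\begin{equation}\label{small}
\sum_{k=2}^{100^n}k^2|\pi_k(\sigma_n)|\leq\frac14 .
\end{equation}

\medskip\noindent
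\emph{Step 3: finding a word near a given point.} For $0<r<1$, summing a geometric series gives $\sum_{k\geq1}r^k\chi_k(g)=r/(1-2r\cos\theta+r^2)$. Differentiating in $r$, we obtain the Poisson kernel
\[
K_r(g):=\sum_{k\geq1}kr^{k-1}\chi_k(g)=\frac{1-r^2}{\big((1-r)^2+r\|g-I\|^2\big)^2}.
\]
Take $r=1-10^{-n}$, so that $r^{k-1}\leq2e^{-k/10^n}\leq2e^{-\sqrt k}$ for $k>100^n$. For any $y\in SU(2)$,
\[
\Big|\int\chi_k(y^{-1}g)\,d\sigma_n(g)\Big|=\big|\tr\big(\pi_k(y)^{-1}\pi_k(\sigma_n)\big)\big|\leq k|\pi_k(\sigma_n)|\leq k .
\]
Since $\chi_1=1$, it follows from \eqref{small} that
\[
\int K_r(y^{-1}g)\,d\sigma_n(g)\geq1-\frac14-2\sum_{k>100^n}k^2e^{-\sqrt k}\geq\frac12
\]
for all large $n\in D$, uniformly in $y$. So some $g\in G^{4mn}$ has $K_r(y^{-1}g)\geq1/2$. This gives $r^2\|g-y\|^4\leq2(1-r^2)\leq4\cdot10^{-n}$, and hence
\[
\|g-y\|\leq2\cdot10^{-n/4}.
\]
For any large integer $N$ there is $n\in D$ with $4mn\leq N<8mn$. As $I\in G$, every $y$ lies within $2\cdot10^{-N/(32m)}$ of $G^N$. Enlarging $B$ covers the remaining $N$, which proves the theorem for $SU(2)$.

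\medskip\noindent
\emph{Step 4: passing to $SO(d)$.} Each element of $SO(d)$ is a product of at most $d^2$ rotations of coordinate planes. Indeed, $d-1$ such rotations move its first column to $e_1$, and one continues by induction. Since $d\geq3$, each coordinate plane lies in a three-dimensional coordinate subspace $V$. The usual double cover $SU(2)\to SO(3)$ gives a Lipschitz homomorphism $\phi_V$ from $SU(2)$ onto the group of rotations fixing $V^\perp$ pointwise.

Put $H=\bigcup_V\phi_V(G)$. Every rotation of a coordinate plane lies within $O(e^{-\eta n})$ of $H^n$. Errors at most add when orthogonal matrices are multiplied, so every element of $SO(d)$ lies within $O(e^{-\eta n})$ of $H^{d^2n}$. Thus $H$ has the required property, with exponent $\eta/d^2$.
\end{proof}

\subsection{Covering numbers of orbits}

The proof of Theorem~\ref{main} is now complete. We also recover the intermediate result \cite[Theorem 3.1]{BFM}, with no loss in the exponent.

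\begin{cor}
Let $d\geq3$ and let $G\subset SO(d)$ be as in Theorem~\ref{net}. There is $\eps>0$ such that, for all unit vectors $x$, all $n\geq0$ and all $\delta>0$,
\[
N_\delta(G^n(x))\geq\min\{(1+\eps)^n,\ \eps\delta^{-(d-1)}\}.
\]
\end{cor}

\begin{proof}
By \eqref{sphere}, $N_\delta(G^n(x))\geq b\min\{e^{\eta n},\delta^{-(d-1)}\}$ for some constant $b>0$. Choose $n_0$ with $be^{\eta n_0/2}\geq1$. The claim then holds for $n\geq n_0$ whenever $\eps\leq\min\{b,\eta/2\}$.

Orbits are dense in the sphere, so no unit vector is fixed by all of $G$. By compactness, the diameter of $G(x)$ is bounded away from zero. Hence there is $\delta_0>0$ such that $N_\delta(G^n(x))\geq2$ for $n\geq1$ and $\delta<\delta_0$. The cases $n<n_0$ follow once also $(1+\eps)^{n_0}\leq2$ and $\eps\leq\delta_0^{d-1}$.
\end{proof}

\section{The planar counterexamples}\label{planar}

For $\lambda\in(1/2,1)$, let $F_C^\lambda\subset\R^2$ be generated by the maps $z\mapsto\lambda z$ and $z\mapsto\lambda z+(1-\lambda,0)$ with $C=\{0\}\times[0,1]$. Here $F_\emptyset=[0,1]\times\{0\}$, so the right side of \eqref{expected} is $1$. A \emph{Garsia number} is a real algebraic integer $\beta>1$ whose minimal polynomial has constant term $\pm2$ and no roots in the closed unit disc. The following combines \cite[Theorems 2.1, 2.2 and 2.4]{BFM}.

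\begin{thm}\label{bern}
The box dimension of $F_C^\lambda$ exists and equals $t=\log(4\lambda)/\log2>1$
\begin{enumerate}
\item[(i)] whenever $1/\lambda$ is a Garsia number, in which case $\delta^{-t}\lesssim N_\delta(F_C^\lambda)\lesssim\delta^{-t}$ for $0<\delta<1$;
\item[(ii)] for Lebesgue almost every $\lambda\in(1/2,0.668)$.
\end{enumerate}
\end{thm}

We claim no new idea here. As in \cite{BFM}, the proof rests on Garsia's separation argument \cite{G} and on a pair count of the kind made by Benjamini and Solomyak \cite{BS}. We include both. The saving comes from using a single generation of segments at each scale, and from Cauchy--Schwarz in part (ii).

The endpoint $0.668$ comes from the following computer-assisted result of Shmerkin and Solomyak \cite{SS}, which we use only in (ii). Let $\mathcal B$ be the set of power series $1+\sum_{j\geq1}c_jx^j$ with $c_j\in\{-1,0,1\}$. Then \emph{no $f\in\mathcal B$ has a multiple zero in $J=[1/2,0.668]$.}

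\subsection{Proof of Theorem \ref{bern}}

For $w=(w_0,\dots,w_{n-1})\in\{0,1\}^n$, put $x_w=(1-\lambda)\sum_jw_j\lambda^j$, and let $A_n$ be the set of these points. Then
\[
A_n\times[0,\lambda^n]\ \subset\ F_C^\lambda\ \subset\ \big([0,1]\times[0,\lambda^n]\big)\cup\bigcup_{k<n}\big(A_k\times[0,\lambda^k]\big).
\]
Counting squares of side $2^{-n}$ and using $2\lambda>1$ gives
\[
(2\lambda)^nN_{2^{-n}}(A_n)\leq N_{2^{-n}}(F_C^\lambda)\lesssim2^n\sum_{k\leq n}(2\lambda)^k\lesssim(4\lambda)^n .
\]
Passing from dyadic to general scales changes covering numbers by a bounded factor. It therefore suffices to show that $N_{2^{-n}}(A_n)\gtrsim2^n$ in case (i), and that $N_{2^{-n}}(A_n)\gtrsim2^n/n^3$ in case (ii).

\medskip\noindent
(i) Let $\beta=1/\lambda$. For $w\neq w'$ we have $x_w-x_{w'}=(1-\lambda)\lambda^{n-1}h(\beta)$, where $h\neq0$ is a polynomial of degree less than $n$ with coefficients in $\{-1,0,1\}$. The lowest non-zero coefficient of $h$ is odd, so the minimal polynomial of $\beta$ does not divide $h$. Thus the algebraic norm of $h(\beta)$ is a non-zero integer. With $\beta'$ ranging over the other conjugates of $\beta$,
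\[
1\leq|h(\beta)|\prod_{\beta'}|h(\beta')|\lesssim|h(\beta)|\prod_{\beta'}|\beta'|^n=|h(\beta)|(2\lambda)^n .
\]
Hence $|x_w-x_{w'}|\gtrsim2^{-n}$, and so $N_{2^{-n}}(A_n)\gtrsim2^n$.

\medskip\noindent
(ii) The set $\mathcal B$ is compact in $C^2(J)$, so the quoted result gives $\tau>0$ with $\max\{|f|,|f'|\}\geq\tau$ on $J$ for all $f\in\mathcal B$. Divide $J$ into finitely many intervals on which every $f'$ varies by at most $\tau/2$. If one of them meets $\{|f|\leq\rho\}$ with $\rho<\tau$, then $|f'|\geq\tau/2$ throughout it. So $\{\lambda\in J:|f(\lambda)|\leq\rho\}$ has measure $\lesssim\rho$, uniformly in $f\in\mathcal B$ and $\rho>0$.

Let $Z_n(\lambda)$ count the ordered pairs of words of length $n$ with $|x_w-x_{w'}|\leq2^{-n}$. At most $4^n2^{-j}$ pairs of words first differ at index $j$. For each such pair, $x_w-x_{w'}=\pm(1-\lambda)\lambda^jf(\lambda)$ with $f\in\mathcal B$, so the pair is counted only when $|f(\lambda)|\leq4\cdot2^{j-n}$. Including the pairs with $w=w'$,
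\[
\int_JZ_n(\lambda)\,d\lambda\lesssim2^n+\sum_{j<n}4^n2^{-j}\,2^{j-n}\lesssim n2^n .
\]
Thus $\sum_nZ_n(\lambda)/(n^32^n)$ is finite for almost every $\lambda\in J$. For such $\lambda$, apply Cauchy--Schwarz to the numbers of words with $x_w$ in each grid interval. This gives
\[
N_{2^{-n}}(A_n)\geq4^n/Z_n(\lambda)\gtrsim2^n/n^3,
\]
which completes the proof.\qed

\end{document}
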